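# Sharp thresholds for the viscous nonlinear wave equation with randomized data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuan and Čanić proved that the quintic viscous wave equation on $\mathbb R^2$ is almost surely well-posed for Wiener-randomized data in $H^s\times H^{s-1}$ when $s>-1/6$. Kuan, Oh and Čanić extended this to $s>-1/5$. We show that the exact range is $s\ge-1/5$ for general data and $s\ge -1/4$ for radial data. For Gaussian data with zero displacement and evenly spread spectrum we reach $s>-2/5$, and this exponent is also optimal. All solutions are global, and the results are proved for every odd power.

## 1. Introduction

### 1.1 Setting

Let $p\ge3$ be odd and $D=\sqrt{-\Delta}$. We study
$$\partial_t^2u-\Delta u+D\partial_tu+u^p=0,\qquad t>0,\ x\in\mathbb R^2.\tag{1}$$
Write $\vec u=(u,\partial_tu)$ and $\mathcal H^s=H^s\times H^{s-1}$. A *solution* on $[0,T]$ is a function $u$ such that $\vec u\in C([0,T];\mathcal H^s)$, $u(t)\in L^{2p}$ for a.e. $t$, $u^p\in L^1(0,T;H^{s-1})$, and Duhamel's formula holds. No renormalization is used.

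Fix a smooth $\psi$ supported in $[-1,1]^2$ with $\psi(-\xi)=\overline{\psi(\xi)}$ and $\sum_{k\in\mathbb Z^2}\psi(\xi-k)=1$. Let $P_k$ be the Fourier multiplier $\psi(\xi-k)$. As in [KOC], the Wiener randomization of a real pair $\varphi=(f,g)$ is
$$\varphi^\omega=\Big(\sum_k\gamma_kP_kf,\ \sum_k\gamma_k'P_kg\Big),\qquad \gamma_{-k}=\overline{\gamma_k},\quad \gamma'_{-k}=\overline{\gamma'_k}.$$
Let $(X_\alpha)$ list $\gamma_0,\gamma_0'$ and the real and imaginary parts of $\gamma_k,\gamma_k'$ for $k\neq0$ in a half lattice. We assume that the $X_\alpha$ are independent with mean zero and, unless stated otherwise, that $\sup_\alpha\mathbb E|X_\alpha|^q<\infty$ for all $q<\infty$. The randomization is *Gaussian* if the $X_\alpha$ are standard normal. Throughout, $z$ is the solution of the linear equation with data $\varphi^\omega$.

### 1.2 Previous results

For $p=5$, Kuan and Čanić [KC] proved almost sure local well-posedness for $s>-1/6$, assuming bounded sixth moments.

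The best result I know is due to Kuan, Oh and Čanić [KOC]. They proved almost sure global well-posedness for $s>-1/5$ with subgaussian coefficients, and wrote that this threshold "seems to be sharp". The analogous range $s>-1/p$ for other powers is noted in [KOC] and, on the torus, by Liu [L].

Deterministic norm inflation is proved in [KC] and by de Roubin and Okamoto [dRO]. It does not decide the random problem, since it also occurs in the range where almost sure well-posedness holds.

### 1.3 New results

For $0\le\beta\le1$, let $\mathcal H^{s,\beta}$ be the space with norm
$$\|\varphi\|_{s,\beta}=\|\varphi\|_{\mathcal H^s}+\sup_k\,\langle k\rangle^\beta\|P_k\varphi\|_{\mathcal H^s}.$$
The parameter $\beta$ measures how evenly the spectrum is spread. It gives no extra Sobolev regularity. The main examples are these:

- $\mathcal H^{s,0}=\mathcal H^s$.
- Every radial $\varphi\in\mathcal H^s$ lies in $\mathcal H^{s,1/2}$, because a unit square centred at $k$ subtends an angle $O(1/|k|)$.
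- If $\langle\xi\rangle|\hat f|+|\hat g|\lesssim\langle\xi\rangle^{-s_0}$, then $\varphi\in\mathcal H^{s,1}$ for all $s<s_0$.

Put
$$s_*(\beta)=-\min\Big\{\frac{1+\beta}{p},\ \frac1{p-1}\Big\}.$$

**Theorem 1.** Let $s_*(\beta)\le s<0$ and $\varphi\in\mathcal H^{s,\beta}$.

(a) Almost surely, (1) has a global solution with data $\varphi^\omega$ such that
$$u^p-z^p\in L^1(0,T;L^2)\tag{2}$$
for every $T$. On each $[0,T]$ it is the only solution with these data satisfying (2).

(b) Let $\varphi_n\to\varphi$ in $\mathcal H^s$ with $\sup_n\|\varphi_n\|_{s,\beta}<\infty$. Then the corresponding solutions satisfy $\vec u_n\to\vec u$ in probability in $C([0,T];\mathcal H^s)$, for every $T$.

(c) If $s\ge-1/p$, bounded second moments of the $X_\alpha$ suffice. In this case (2) is equivalent to $u\in L^p(0,T;L^{2p})$, and $\vec u-\vec z\in C([0,\infty);\mathcal H^1)$.

The restriction $s\ge-1/(p-1)$ disappears when the initial displacement vanishes.

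**Theorem 2.** Let the randomization be Gaussian, $-(1+\beta)/p<s<0$, and $\varphi=(0,g)\in\mathcal H^{s,\beta}$. Almost surely, (1) has a global solution $u$ with data $\varphi^\omega$, which is the unique limit of smooth approximations in the following sense.

Let $\varphi_n=(0,g_n)$ have compact Fourier support, be bounded in $\mathcal H^{s,\beta}$, and converge to $\varphi$ in $\mathcal H^s$. Then the finite-energy solutions with data $\varphi_n^\omega$ satisfy $\vec u_n\to\vec u$ in probability in $C([0,T];\mathcal H^s)$, for every $T$.

Both thresholds are optimal. Let $\Pi_M$ be the Fourier projection onto $\{|\xi|\le M\}$.

**Theorem 3.** Let the randomization be Gaussian. There exist

(i) for each $\beta\in[0,1]$, a pair $\varphi=(0,g)$ lying in $\mathcal H^{s,\beta}$ for all $s<-(1+\beta)/p$, and

(ii) a radial pair $\varphi=(f,0)$ lying in $\mathcal H^{s,1}$ for all $s<-1/(p-1)$,

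each with the following properties.

(a) For a deterministic sequence $M_j\to\infty$, the solutions $u_j$ with data $\Pi_{M_j}\varphi^\omega$ almost surely satisfy
$$\|\vec u_j\|_{C([0,T];\mathcal H^r)}\to\infty\quad\text{for all }T>0,\ r\in\mathbb R.$$

(b) Almost surely, for all $T>0$ and $r\in\mathbb R$, no distributional solution of (1) on $(0,T)$ has $\vec u\in C([0,T];\mathcal H^r)$ and $u^p-z^p\in L^1(0,T;L^1+L^\infty)$. In case (i) with $\beta=0$, this excludes every solution with $u-z\in L^\rho(0,T;L^q)$, where $\rho>p$ and $p\le q<\infty$.

For $p=5$, the last assertion covers the class $z+L^6_tL^6_x$ of [KC] and the class $z+L_t^{5+\delta}L_x^{10}$ of [KOC]. The quintic results are summarized below. In every row the previously known range was $s>-1/5$.

| Data | Almost sure global well-posedness | Counterexample |
|---|---|---|
| All of $\mathcal H^s$ | $s\ge-1/5$ | every $s<-1/5$ |
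| Radial, or in $\mathcal H^{s,\beta}$ with $\beta\ge1/4$ | $s\ge-1/4$ | every $s<-1/4$ |
| $(0,g)\in\mathcal H^{s,1}$, Gaussian | $s>-2/5$ | every $s<-2/5$ |

Uniqueness in the last row is meant as in Theorem 2. The endpoint of Theorem 2 for $\beta>1/(p-1)$ is not decided here.

### 1.4 Methods and credit

Theorem 1 uses a second-order expansion, as in [BOP]. It is globalized by parabolic smoothing, as in [KOC, L]. The new ingredient is Lemma 4. The need for Fourier-side conditions when randomizing data of negative regularity was observed, for Wick powers on the torus, in [OOPT].

Theorem 2 combines the Gaussian Poincaré inequality with oddness. Chevyrev and Mirsajjadi [CM], following [LOTT], apply this combination to each term of the Picard expansion of a heat equation. We apply it directly to the solution of an equation with a cut-off nonlinearity.

Theorem 3 rests on high-to-low frequency transfer, as in [dRO] and, for Gaussian data, [C]. Divergence of the variance of a Picard iterate is regarded in [OT] as a mild form of ill-posedness. We turn it into almost sure divergence of the solutions themselves.

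## 2. Preliminaries

We write $\|\cdot\|_q$ for the $L^q(\mathbb R^2)$ norm, and $\mathbb L^q=L^q(\Omega\times\mathbb R^2)$. Unless stated otherwise, $2\le q<\infty$ and $s<0$.

### 2.1 The linear flow

The linear solution with data $(f,g)$ is $a(tD)f+S(t)g$, where $S(t)=b(tD)/D$ and
$$a(r)=e^{-r/2}\Big(\cos\tfrac{\sqrt3r}2+\tfrac1{\sqrt3}\sin\tfrac{\sqrt3r}2\Big),\qquad b(r)=\tfrac2{\sqrt3}e^{-r/2}\sin\tfrac{\sqrt3r}2.$$
This flow is a strongly continuous semigroup on each $\mathcal H^r$. For $t>0$ it maps $\mathcal H^r$ into every $\mathcal H^{r'}$.

Duhamel's formula reads $u=z-\mathcal I(u^p)$, where $\mathcal IH(t)=\int_0^tS(t-\tau)H(\tau)\,d\tau$. The map $\vec{\mathcal I}=(\mathcal I,\partial_t\mathcal I)$ is bounded from $L^1(0,T;H^{r-1})$ to $C([0,T];\mathcal H^r)$. Splitting the integral at $\epsilon/2$ gives
$$\|\vec{\mathcal I}H\|_{C([\epsilon,1];\mathcal H^1)}\lesssim_\epsilon\|H\|_{L^1(0,1;H^{s-1})}+\|H\|_{L^1(\epsilon/2,1;L^2)}.\tag{3}$$
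Let $\mathcal C=C([0,1];\mathcal H^s)\cap C((0,1];\mathcal H^1)$, with locally uniform convergence in the second factor.

The kernel of $S(t)$ is $K_t(x)=t^{-1}K_1(x/t)$. It is a positive multiple of the convolution of a Poisson kernel with the planar wave kernel, so $K_t\ge0$. Hence, by $\hat K_t(0)=t$ and Plancherel,
$$\|K_t\|_1=t,\qquad\|K_t\|_2+t\|\nabla_{t,x}K_t\|_2\le C.\tag{4}$$

We use the following standard fact.

**Energy theory.** Equation (1) is globally well-posed for real data in $\mathcal H^1$, and the solution map into $C([0,T];\mathcal H^1)$ is continuous.

Indeed, $u\mapsto u^p$ is Lipschitz from bounded subsets of $H^1(\mathbb R^2)$ to $L^2$. The energy $\int\frac12|\nabla_{t,x}u|^2+\frac1{p+1}u^{p+1}$ is nonincreasing, and so $\|u(t)\|_2$ grows at most linearly.

### 2.2 Probabilistic tools

Ordering the indices and applying the Burkholder and Minkowski inequalities $l$ times gives
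$$\Big\|\sum_{\alpha_1,\dots,\alpha_l\text{ distinct}}c_{\alpha_1\dots\alpha_l}X_{\alpha_1}\cdots X_{\alpha_l}\Big\|_{L^q(\Omega)}\lesssim\|c\|_{\ell^2}.\tag{5}$$

For a standard Gaussian vector $X$ we use two inequalities whose constants do not depend on the dimension.

- **Poincaré inequality** [P]. If $G$ is $C^1$ and Lipschitz, then $\|G(X)-\mathbb EG(X)\|_{L^q(\Omega)}\le C_q\|\nabla G(X)\|_{L^q(\Omega)}$.
- **Carbery–Wright inequality** [CW]. If $Q\neq0$ is a polynomial of degree at most $d$, then $\mathbb P\big(|Q(X)|\le\epsilon\|Q(X)\|_{L^2(\Omega)}\big)\le C_d\epsilon^{1/d}$.

For a random function $H$ on $\mathbb R^2$, define
$$[H]_q=\sup_{\|\mathcal K\|_2\le1}\|\mathcal K*H\|_{\mathbb L^q}.$$
Let $1/q^*=1/2+1/q$. Then
$$[H]_q\le\|H\|_{L^q(\Omega;L^{q^*})},\qquad\|H\|_{L^2(\Omega;H^{s-1})}\lesssim[H]_2,\qquad\|\mathcal IH(t)\|_{\mathbb L^q}\lesssim\int_0^t[H(\tau)]_q\,d\tau.\tag{6}$$
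These follow respectively from Young's inequality, from $\langle\xi\rangle^{s-1}\in L^2(\mathbb R^2)$, and from (4).

Finally, let $J$ be a time interval of length $\ell$ and let $q>3$. Morrey's inequality on cubes of side $\ell$ gives
$$\mathbb E\|v\|_{L^\infty(J\times\mathbb R^2)}\lesssim\ell^{-2/q}\sup_{t\in J}\big(\|v(t)\|_{\mathbb L^q}+\ell\|\nabla_{t,x}v(t)\|_{\mathbb L^q}\big).\tag{7}$$

### 2.3 The random linear solution

Write $z=\sum_\alpha X_\alpha z_\alpha$. Each $z_\alpha$ is a deterministic linear solution with Fourier support in $\pm k+[-1,1]^2$, where $k=k(\alpha)$. Set
$$\mu_\alpha(t)=\|z_\alpha(t)\|_2,\qquad A(t)=\Big(\sum_\alpha\mu_\alpha(t)^2\Big)^{1/2},\qquad m(t)=\sup_\alpha\mu_\alpha(t).$$
Bernstein's inequality gives $\|z_\alpha\|_q\lesssim\mu_\alpha$ for $2\le q\le\infty$. The Fourier supports have bounded overlap, so we have the dual estimates
$$\Big\|\sum_\alpha c_\alpha z_\alpha\Big\|_2\lesssim m\|c\|_{\ell^2},\qquad\sum_\alpha|\langle z_\alpha,G\rangle|^2\lesssim m^2\|G\|_2^2.\tag{8}$$

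Let $\nu_k=\|P_k\varphi\|_{\mathcal H^s}$, so that $\sum\nu_k^2\lesssim\|\varphi\|_{\mathcal H^s}^2$. For $0\le t\le1$, the formulas for $a$ and $b$ give
$$\mu_\alpha(t)+\langle k\rangle^{-1}\|\nabla_{t,x}z_\alpha(t)\|_2\lesssim e^{-t\langle k\rangle/4}\langle k\rangle^{-s}\nu_k.\tag{9}$$
If $f=0$, the bound on $\mu_\alpha$ holds with an extra factor $t\langle k\rangle$. Since $s<0$ and $s+\beta<1$, it follows that
$$\|t^{-s}A(t)\|_{L^\rho((0,1),dt/t)}\lesssim\|\varphi\|_{\mathcal H^s}\qquad(2\le\rho\le\infty),\tag{10}$$
$$m(t)\lesssim t^{\min(s+\beta,0)}\|\varphi\|_{s,\beta},\qquad\text{and}\qquad m(t)\lesssim t^{s+\beta}\|\varphi\|_{s,\beta}\ \text{ if }f=0.\tag{11}$$
For (10), check $\rho=2$ and $\rho=\infty$ term by term and interpolate.

By (5), Minkowski's inequality and Bernstein's inequality, for $2\le q_1,q_2<\infty$,
$$\|z(t)\|_{L^{q_1}(\Omega;L^{q_2})}\lesssim A(t),\qquad\|z(t)\|_{\mathbb L^q}+t\|\nabla_{t,x}z(t)\|_{\mathbb L^q}\lesssim t^s\|\varphi\|_{\mathcal H^s}.\tag{12}$$

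## 3. Proof of Theorem 1

Hölder's inequality bounds $z^p$ by $A^p$. The next lemma replaces one factor $A$ by $m$.

**Lemma 4.** For $0<t\le1$, we have $[z(t)^p]_q\lesssim m(t)A(t)^{p-1}$.

*Proof.* By (6), (12) and Hölder's inequality, we may assume that the series for $z$ is finite. Let $\|\mathcal K\|_2\le1$.

Expand $z^p$ and group the terms by which indices coincide. There are finitely many patterns. In each one, indices $\alpha_1,\dots,\alpha_l$ occur once and indices $\alpha'_1,\dots,\alpha'_J$ occur $n_1,\dots,n_J\ge2$ times. All these indices are distinct, and $l+\sum n_i=p$.

Fix the $\alpha_i'$ and put $Z=\prod_iz_{\alpha'_i}^{n_i}$. The factor $\prod_iX_{\alpha_i'}^{n_i}$ is bounded in $L^q(\Omega)$ and independent of the remaining variables, so it contributes only a constant.

Suppose $l\ge1$. Apply (5), and then (8) in the index $\alpha_1$. For every $x$,
$$\Big\|\sum X_{\alpha_1}\cdots X_{\alpha_l}\,\mathcal K*(z_{\alpha_1}\cdots z_{\alpha_l}Z)(x)\Big\|_{L^q(\Omega)}^2\lesssim m^2\sum_{\alpha_2,\dots,\alpha_l}\big(|\mathcal K|^2*|z_{\alpha_2}\cdots z_{\alpha_l}Z|^2\big)(x).$$
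The $L^{q/2}_x$ norm of the right side is at most $Cm^2A^{2(l-1)}\prod_i\mu_{\alpha_i'}^{2n_i}$. Take square roots and sum over the $\alpha_i'$, using $\sum_\alpha\mu_\alpha^n\le A^n$ for $n\ge2$. The total is $O(mA^{p-1})$.

Suppose $l=0$. Then $[Z]_q\le\|Z\|_{q^*}\lesssim\prod_i\mu_{\alpha_i'}^{n_i}$. Since $p$ is odd, some $n_i$ is at least $3$, and for this $i$ we have $\sum_\alpha\mu_\alpha^{n_i}\le mA^{n_i-1}$. The total is again $O(mA^{p-1})$. ∎

**Step 1: the random terms.** Let $\sigma_0=\min(s+\beta,0)$. The hypothesis $s\ge s_*(\beta)$ says exactly that $1+\sigma_0+(p-1)s\ge0$. So (10) with $\rho=p-1\geq 2$ gives
$$\int_0^1A^{p-1}dt\le\int_0^1t^{\sigma_0}A^{p-1}dt\lesssim\|\varphi\|_{\mathcal H^s}^{p-1}.\tag{13}$$
By Lemma 4 and (11), $\int_0^1[z^p]_q\,dt<\infty$. In particular $z^p\in L^1(0,1;H^{s-1})$ almost surely, by (6). Define
$$Y=\mathcal I(z^p),\qquad y=z-Y,\qquad R=y^p-z^p.$$

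By (6), $Y\in L^\infty(0,1;\mathbb L^{2p})$. By (12) and (13), $z\in L^{p-1}(0,1;\mathbb L^{2p})$. Since $R$ is a linear combination of the products $z^jY^{p-j}$ with $j\le p-1$, we get $R\in L^1(0,1;\mathbb L^2)$. Using also (3), almost surely
$$\Xi:=(\vec y,y,R)\in\mathcal C\times L^{p-1}(0,1;L^{2p})\times L^1(0,1;L^2).\tag{14}$$

Now let $\varphi_n$ be as in (b), and let $A_n'$ be the function $A$ associated with $\varphi_n-\varphi$. For each $t>0$ we have $[z_n^p-z^p]_q\to0$, by (6), (12) and Hölder's inequality. By Lemma 4,
$$[z_n^p-z^p]_q\lesssim t^{\sigma_0}A^{p-1}+t^{\sigma_0}(A_n')^{p-1}.$$
The last term tends to zero in $L^1(0,1)$ by (13). Dominated convergence therefore gives $\int_0^1[z_n^p-z^p]_q\,dt\to0$.

Thus $Y_n\to Y$ in $L^\infty_t\mathbb L^{2p}$ and $z_n\to z$ in $L^{p-1}_t\mathbb L^{2p}$. Together with (3) and (6), this shows that $\Xi_n\to\Xi$ in probability in the space (14).

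**Step 2: existence.** Fix $\omega$ satisfying (14) and put $u=y+w$. Duhamel's formula becomes
$$w=-\mathcal IG(w),\qquad G(w)=R+(y+w)^p-y^p=u^p-z^p.$$
For $T\le1$, the operator $\mathcal I$ maps $L^1(0,T;L^2)$ into $C([0,T];H^1)\subset L^\infty(0,T;L^{2p})$, uniformly in $T$. We have $G(0)=R$. On the unit ball of $L^\infty(0,T;L^{2p})$,
$$\|G(w)-G(w')\|_{L^1L^2}\lesssim\big(\|y\|_{L^{p-1}(0,T;L^{2p})}^{p-1}+T\big)\|w-w'\|_{L^\infty L^{2p}}.$$

For small $T=T(\omega)$ we therefore have a contraction, and the same $T$ works for all nearby $\Xi$. The map $G$ is jointly continuous in $(y,R,w)$. So the fixed point, and hence $\vec w\in C([0,T];\mathcal H^1)$, depends continuously on $\Xi$.

Since $\vec u(T)\in\mathcal H^1$, the energy theory extends $u$ globally. For $t\ge T$ both $u^p$ and $z^p$ are continuous in $L^2$, so (2) holds.

**Step 3: uniqueness and continuity.** Let $u,u'$ be solutions satisfying (2). From $\|u\|_{2p}^p\le\|z\|_{2p}^p+\|u^p-z^p\|_2$ we get $u,u'\in L^{p-1}_tL^{2p}$. Also $u-u'=-\mathcal I(u^p-u'^p)\in L^\infty_tL^{2p}$, and
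$$\|(u-u')(t)\|_{2p}\lesssim_T\int_0^t\big(\|u\|_{2p}^{p-1}+\|u'\|_{2p}^{p-1}\big)\|u-u'\|_{2p}\,d\tau.$$
Gronwall's inequality gives $u=u'$. This proves (a).

For (b), every subsequence has a further subsequence along which $\Xi_n\to\Xi$ almost surely. Along it, $\vec u_n\to\vec u$ almost surely, by Step 2 and the energy theory.

**Step 4: second moments.** Let $s\ge-1/p$. The space $B=L^p(0,1;L^{2p})$ has type 2. Hence $\mathbb E\|\sum\xi_\alpha\|_B^2\lesssim\sum\mathbb E\|\xi_\alpha\|_B^2$ for independent mean-zero $\xi_\alpha\in B$ [LT, Section 9.2]. Using only second moments and (9),
$$\mathbb E\|z\|_B^2\lesssim\sum_k\langle k\rangle^{-2s-2/p}\nu_k^2\lesssim\|\varphi\|_{\mathcal H^s}^2.$$
Likewise $\mathbb E\|\varphi^\omega\|_{\mathcal H^s}^2\lesssim\|\varphi\|^2_{\mathcal H^s}$.

So almost surely $z^p\in L^1(0,1;L^2)$ and $\vec Y\in C([0,1];\mathcal H^1)$. Moreover $\Xi$ is a continuous function of $(\varphi^\omega,z)\in\mathcal H^s\times B$. This replaces Step 1, and (c) follows. ∎

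**Remark.** In [KC] the coefficients are real and independent over all of $\mathbb Z^2$, so the randomized data are complex. We used real-valuedness only in the energy theory. The local-in-time part of Theorem 1 therefore holds for that randomization too.

## 4. Proof of Theorem 2

Fix $s_1$ with $-(1+\beta)/p<s_1<s$, and put $\sigma=s_1+\beta<1$. Choose $\theta>-s_1$ so close to $-s_1$ that
$$\kappa:=1+\sigma-(p-1)\theta>0.$$
Since $\sigma<1$, we have $t^{1-(p-1)\theta}\le t^{\kappa-1}$ on $(0,1]$. The assumptions on $\varphi_n$ imply that $\varphi_n\to\varphi$ in $\mathcal H^{s_1,\beta}$.

**Step 1: a modified equation.** Choose an odd $\Phi\in C_c^\infty(\mathbb R)$ with $\Phi(v)=v^p$ for $|v|\le1$. Set $F_t(v)=t^{-p\theta}\Phi(t^\theta v)$. Then
$$F_t(v)=v^p\ \text{ for }|v|\le t^{-\theta},\qquad|F_t^{(j)}|\lesssim t^{-(p-j)\theta}\quad(j=0,1,2).\tag{15}$$

Suppose first that $g$ has compact Fourier support. Then $z$ depends linearly on a finite Gaussian vector $X$. Because $f=0$, it lies in the space $\mathcal X$ with norm $\sup_{0<t\le1}t^{-1}\|v(t)\|_{L^2\cap L^\infty}$. Consider
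$$v=z-\mathcal IF(v)\qquad\text{on }[0,1].\tag{16}$$

By (4) and (15),
$$t^{-1}\|\mathcal I(F(v)-F(v'))(t)\|_{L^2\cap L^\infty}\lesssim\int_0^t\tau^{\kappa-1}\,\tau^{-1}\|(v-v')(\tau)\|_{L^2\cap L^\infty}\,d\tau.$$
So $\mathcal IF$ is a contraction on all of $\mathcal X$ once we insert the weight $e^{-Lt^\kappa}$ in the norm, with $L$ large. It is $C^1$ by the bound on $F_t''$. Hence (16) has a unique solution $v\in\mathcal X$, and $X\mapsto v$ is $C^1$, Lipschitz and odd.

**Step 2: the main estimate.**

**Proposition 5.** Let $(0,g)$ and $(0,\tilde g)$ have compact Fourier support and lie in a fixed bounded subset of $\mathcal H^{s_1,\beta}$. Let $\delta$ be their distance in that space. The corresponding solutions of (16) satisfy
$$[F_t(v)-F_t(\tilde v)]_q\lesssim\delta t^{\kappa-1},\qquad\|(v-\tilde v)(t)\|_{\mathbb L^q}\lesssim\delta t^{s_1}.\tag{17}$$
The constants do not depend on the Fourier supports.

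*Proof.* For $|h|\le1$, let $w_h$ be the derivative of $v$ with respect to $X$ in the direction $h$. Put $W=F_t'(v)$ and $z_h=\sum h_\alpha z_\alpha$. Tildes denote the same objects for $\tilde g$. Then $w_h=z_h-\mathcal I(Ww_h)$.

By (8) and (11), $\|z_h\|_2\lesssim t^\sigma$. Consequently
$$t^{-\sigma}\|w_h(t)\|_2\lesssim1+\int_0^t\tau^{\kappa-1}\,\tau^{-\sigma}\|w_h(\tau)\|_2\,d\tau.$$
Gronwall's inequality, and (8) and (11) applied to $g-\tilde g$, give
$$\|w_h(t)\|_2\lesssim t^\sigma,\qquad\|(z_h-\tilde z_h)(t)\|_2\lesssim\delta t^\sigma,\tag{18}$$
uniformly in $X$ and $h$.

The derivative of $F_t(v)-F_t(\tilde v)$ in the direction $h$ is $E_h=Ww_h-\tilde W\tilde w_h$. It satisfies
$$E_h=(W-\tilde W)w_h+\tilde W(z_h-\tilde z_h)-\tilde W\,\mathcal IE_h.\tag{19}$$
Define
$$e(t)=\sup_{\mathcal K\ge0,\ \|\mathcal K\|_2\le1}\Big\|\sup_{|h|\le1}\mathcal K*|E_h(t)|\Big\|_{\mathbb L^q}.$$

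The function $e$ is bounded, with a bound that may for now depend on $g$ and $\tilde g$. Indeed, $|E_h|\lesssim t^{-(p-2)\theta}(|vw_h|+|\tilde v\tilde w_h|)$, so Step 1 gives $\|E_h(t)\|_{q^*}\le C(1+|X|)$. Since $E_h$ is linear in the finite-dimensional vector $h$, Young's inequality bounds $e$.

For fixed $t$, $x$ and $\mathcal K\in L^2$, the function
$$X\mapsto\mathcal K*(F_t(v)-F_t(\tilde v))(x)$$
is odd, and so has mean zero. Its gradient has length at most $\sup_{|h|\le1}|\mathcal K|*|E_h|(x)$. We apply the Poincaré inequality and integrate in $x$. Together with (6) and (12), this yields
$$[F_t(v)-F_t(\tilde v)]_q\lesssim e(t),\qquad\|(v-\tilde v)(t)\|_{\mathbb L^q}\lesssim\delta t^{s_1}+\int_0^te(\tau)\,d\tau.\tag{20}$$

We now estimate $e$ from (19). Let $\mathcal K\ge0$ with $\|\mathcal K\|_2\le1$. For any functions $B$ and $w$, the Cauchy–Schwarz and Young inequalities give
$$\mathcal K*|Bw|\le\|w\|_2\,(\mathcal K^2*B^2)^{1/2},\qquad\|(\mathcal K^2*B^2)^{1/2}\|_{\mathbb L^q}\le\|B\|_{\mathbb L^q}.$$
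We apply this to the first two terms of (19), using (18) and
$$|W-\tilde W|\lesssim t^{-(p-2)\theta}|v-\tilde v|,\qquad|\tilde W|\lesssim t^{-(p-2)\theta}|\tilde v|.$$
For the third term,
$$\mathcal K*|\tilde W\mathcal IE_h|(t)\lesssim t^{-(p-1)\theta}\int_0^t(\mathcal K*K_{t-\tau})*|E_h(\tau)|\,d\tau,\qquad\|\mathcal K*K_{t-\tau}\|_2\le t.$$

Since $\sigma-(p-2)\theta=\kappa-1+\theta$, these bounds give
$$e(t)\lesssim t^{\kappa-1}\Big(t^\theta\|(v-\tilde v)(t)\|_{\mathbb L^q}+\delta t^\theta\|\tilde v(t)\|_{\mathbb L^q}+\int_0^te\Big).$$
Inserting (20) and using $\theta+s_1>0$, we obtain
$$e(t)\lesssim t^{\kappa-1}\Big(\delta+\delta t^\theta\|\tilde v(t)\|_{\mathbb L^q}+\int_0^te\Big).\tag{21}$$

Take first $\tilde g=0$. Gronwall's inequality gives $e\lesssim t^{\kappa-1}$, and hence $\|v(t)\|_{\mathbb L^q}\lesssim t^{s_1}$. For general $\tilde g$, this bound applies to $\tilde v$. Then (21) gives $e\lesssim\delta t^{\kappa-1}$, and (20) gives (17). ∎

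**Step 3: the limit.** Let $v_n$ solve (16) for $\varphi_n$. By (17), the sequence $v_n$ converges in the norm $\sup_tt^{-s_1}\|\cdot\|_{\mathbb L^q}$, for every $q$. The limit $v$ does not depend on the approximating sequence.

By (15), $F(v_n)\to F(v)$ in $\mathbb L^2$, locally uniformly in $t>0$. By (17) and (6), the convergence also holds in $L^1(0,1;L^2(\Omega;H^{s-1}))$. Hence $v$ solves (16). By (3), $\vec v_n\to\vec v$ in probability in $\mathcal C$. Fatou's lemma gives $[F_t(v)]_q\lesssim t^{\kappa-1}$.

**Step 4: removing the cut-off.** The following argument applies to $v$, and to $v_n$ uniformly in $n$. For $\ell\le1/2$ and $t\in[\ell,2\ell]$, write
$$v(t)=v^{(\ell)}(t)-\int_{\ell/2}^tK_{t-\tau}*F_\tau(v)\,d\tau,\qquad v^{(\ell)}(t)=z(t)-\int_0^{\ell/2}K_{t-\tau}*F_\tau(v)\,d\tau.$$
By (4) and (15), the integral over $[\ell/2,t]$ is bounded pointwise by $C\ell^{2-p\theta}\le C\ell^{\kappa-\theta}$. By (4), (12) and the bound on $[F_\tau(v)]_q$,
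$$\|v^{(\ell)}(t)\|_{\mathbb L^q}+\ell\|\nabla_{t,x}v^{(\ell)}(t)\|_{\mathbb L^q}\lesssim\ell^{s_1}.$$

Choose $q>3$ so large that $\eta:=\min(\kappa,\theta+s_1-2/q)>0$. Apply (7) and sum over $\ell=2^{-j}T_0$, $j\ge1$. This gives
$$\mathbb E\sup_{0<t\le T_0}t^\theta\|v(t)\|_\infty\lesssim T_0^\eta\qquad(0<T_0\le1).$$
Let $\Omega_{T_0}$ be the event that this supremum is at most $1$, and define $\Omega_{T_0,n}$ in the same way for $v_n$. Each has probability at least $1-CT_0^\eta$.

On $\Omega_{T_0}$ we have $F_t(v)=v^p$ for $t\le T_0$. So $v$ solves (1) on $[0,T_0]$, and $\vec v(T_0)\in\mathcal H^1$. Extend this solution globally by the energy theory, and call the result $u$. Uniqueness in $\mathcal H^1$ makes the definition consistent for different $T_0$. Thus $u$ is defined almost surely.

On $\Omega_{T_0,n}$, the finite-energy solution $u_n$ equals $v_n$ on $[0,T_0]$. Step 3 and the continuity of the $\mathcal H^1$ flow now give, for all $T,\epsilon>0$,
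$$\limsup_n\mathbb P\big(\|\vec u_n-\vec u\|_{C([0,T];\mathcal H^s)}>\epsilon\big)\le2CT_0^\eta.$$
Letting $T_0\to0$ completes the proof. ∎

## 5. Proof of Theorem 3

Put $\theta_0=(1+\beta)/p$ in case (i) and $\theta_0=1/(p-1)$ in case (ii). In both cases $\theta_0<2/(p-1)$. Let
$$N=N_j=(4p)^j,\qquad M_j=2pN_j,\qquad t_j=c/N_j,\qquad\zeta_j=\Pi_{M_j}z,$$
where $c>0$ is a small constant. For a real Schwartz function $\chi$, define
$$Z_j=\int_0^{t_j}\langle\zeta_j^p,\chi\rangle\,dt,\qquad Z_j'=\int_{t_j/2}^{t_j}\langle z^p,\chi\rangle\,dt.$$
The variable $Z_j$ is a polynomial of degree $p$ in finitely many $X_\alpha$. The variable $Z_j'$ is the $L^2(\Omega)$ limit of such polynomials, obtained by truncating the series for $z$. The Carbery–Wright inequality therefore applies to both.

### 5.1 The data

**Lemma 6.** In each case there exist $\varphi$ of the stated form and regularity, $\chi$ and $c$ such that $\|Z_j\|_{L^2(\Omega)}\to\infty$ and $\|Z_j'\|_{L^2(\Omega)}\to\infty$.

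*Proof in case (i).* Let
$$\Gamma_j=\{k\in4\mathbb Z^2:|k-(N,0)|\le N^\beta/(2p)\},$$
and let $\Gamma_j'$ be the set of sums of $p-1$ elements of $\Gamma_j$. Both sets have cardinality comparable to $N^{2\beta}$ and lie in $\{N/2\le|k|\le pN\}$. All the sets $\pm\Gamma_j,\pm\Gamma_j'$ are pairwise disjoint.

Choose a real Schwartz function $\phi$ with $\hat\phi(0)\ne0$ and $\hat\phi$ supported in $\{|\xi|\le1/(p+1)\}$. Then $\chi=P_0\phi$ is real, and it is nonzero because $\psi(0)=1$. Set
$$g=\sum_{j\ge1}\Lambda_j\sum_{k\in\Gamma_j\cup\Gamma_j'}\phi(x)\cos(k\cdot x),\qquad\Lambda_j=jN_j^{1+\theta_0-\beta}.$$
The $j$-th block meets $O(N^{2\beta})$ unit squares, and on them $\nu_k\lesssim jN^{s+\theta_0-\beta}$. Hence $(0,g)\in\mathcal H^{s,\beta}$ for every $s<-\theta_0$.

For $k\in\Gamma_j\cup\Gamma_j'$, the coefficient of $X_{(k)}=\operatorname{Re}\gamma_k'$ in $z$, and also in $\zeta_j$, is
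$$z_{(k)}(t)=\Lambda_jS(t)\big(\chi\cos(k\cdot x)\big)=\Lambda_jt\,\big(\chi\cos(k\cdot x)+O_{L^\infty}(c)\big),\qquad t\le t_j.$$
Here we used $b(r)/r=1+O(r)$.

Take $k_1,\dots,k_{p-1}\in\Gamma_j$ and $k_p=k_1+\dots+k_{p-1}$. The Fourier transform of $\chi^{p+1}$ is supported in the unit ball. So when we expand $\prod_i\cos(k_i\cdot x)$ in exponentials and integrate against $\chi^{p+1}$, only the terms of frequency zero contribute. There are at least two of them, and therefore
$$\int\chi^{p+1}\prod_{i=1}^p\cos(k_i\cdot x)\,dx\ge2^{1-p}\int\chi^{p+1}\,dx>0.$$

Fix $c$ small. The coefficient of the monomial $X_{(k_1)}\cdots X_{(k_p)}$ in $Z_j$, and in $Z_j'$, is then at least a positive constant times
$$\Lambda_j^pN^{-p-1}=j^pN^{-(p-1)\beta}.$$
The number of distinct monomials of this form is $\gtrsim N^{2(p-1)\beta}$. By orthogonality of Hermite polynomials, the $L^2(\Omega)$ norm of a Gaussian polynomial is at least the $\ell^2$ norm of its top-degree coefficients. Both norms are therefore $\gtrsim j^p$.

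*Proof in case (ii).* Let $\hat f(\xi)=\langle\xi\rangle^{\theta_0-1}\log(2+|\xi|)$. Then $f$ is real and radial, and $(f,0)\in\mathcal H^{s,1}$ for all $s<-\theta_0$.

The functions $\check\psi$ and $P_0f$ are real-analytic and not identically zero. Choose a nonzero bump function $\chi_0\ge0$ on whose support neither vanishes, and put $\chi=\chi_0P_0f$.

The coefficient of $\gamma_0$ in $z$ is $z_0(t)=a(tD)P_0f$, which tends uniformly to $P_0f$ as $t\to0$. So $\chi z_0(t)\ge\frac12\chi_0(P_0f)^2$ for small $t$.

For $N/2\le|k|\le N$ and $t\le t_j$,
$$a(tD)P_kf(x)=e^{ik\cdot x}\hat f(k)\big(\check\psi(x)+O(c)+O(1/N)\big).$$
Hence, for $c$ small and $j$ large, on the support of $\chi$ we have
$$\mathbb Ez(t,x)^2\ge\sum_{N/2\le|k|\le N}|a(tD)P_kf(x)|^2\gtrsim N^{2\theta_0}\log^2N.$$
Since $p-1$ is even, Jensen's inequality gives $\mathbb Ez^{p-1}\gtrsim N\log^{p-1}N$ there. By Gaussian integration by parts,
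$$\|Z_j'\|_{L^2(\Omega)}\ge\mathbb E[\gamma_0Z_j']=p\int_{t_j/2}^{t_j}\!\int\chi z_0\,\mathbb Ez^{p-1}\,dx\,dt\gtrsim\log^{p-1}N.$$
The same computation applies to $Z_j$. ∎

The data in Theorem 3 will be $\lambda\varphi$, with $\varphi$ from Lemma 6 and $\lambda\in[1,2]$ chosen in Section 5.3. Testing (1) against $\chi$ gives
$$\int_{t'}^{t''}\langle u^p,\chi\rangle\,dt=-\Big[\langle\partial_tu,\chi\rangle+\langle u,D\chi\rangle\Big]_{t'}^{t''}+\int_{t'}^{t''}\langle u,\Delta\chi\rangle\,dt.\tag{22}$$
Note that $\chi$, $D\chi$ and $\Delta\chi$ belong to every $H^r$.

### 5.2 Nonexistence: proof of (b)

Replacing $\varphi$ by $\lambda\varphi$ multiplies $Z_j'$ by $\lambda^p$, so the value of $\lambda$ does not matter here. By Lemma 6 and Carbery–Wright, $|Z_j'|\to\infty$ in probability, and hence almost surely along a subsequence.

Suppose that $u$ is a solution as in (b). By (22) and the continuity of $\vec u$ at $t=0$,
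$$\int_{t_j/2}^{t_j}\langle u^p,\chi\rangle\,dt\to0.$$
Since $\langle u^p-z^p,\chi\rangle$ is integrable on $(0,T)$, this forces $Z_j'\to0$. That event has probability zero.

Now take case (i) with $\beta=0$. By (12), almost surely $z\in L^{\rho_1}(0,T;L^q)$ for all $\rho_1<p$ and $2\le q<\infty$. Suppose $w=u-z\in L^\rho(0,T;L^q)$ with $\rho>p$ and $p\le q<\infty$. Choose $\rho_1<p$ with $(p-1)/\rho_1+1/\rho\le1$. Then
$$|u^p-z^p|\lesssim|w||z|^{p-1}+|w|^p\in L^1(0,T;L^{q/p}),$$
so the previous argument applies.

### 5.3 Divergence of the approximations: proof of (a)

Fix $\theta\in(\theta_0,2/(p-1))$. By (5) and (9), for every $s<-\theta_0$,
$$\|\zeta_j(t)\|_{\mathbb L^q}+N^{-1}\|\nabla_{t,x}\zeta_j(t)\|_{\mathbb L^q}\lesssim N^{-s}.$$
Apply (7) with $s$ close to $-\theta_0$ and $q$ large. It shows that the event
$$\mathcal G_j=\big\{\|\zeta_j\|_{L^\infty([0,t_j]\times\mathbb R^2)}\le N^\theta\big\}$$
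has probability tending to one.

For $\lambda\in[1,2]$, let $u_{j,\lambda}$ be the finite-energy solution with data $\lambda\Pi_{M_j}\varphi^\omega$. It is bounded on $[0,t_j]\times\mathbb R^2$, because $\mathcal I$ maps $L^1_tL^2_x$ to $L^\infty_{t,x}$ by (4).

On $\mathcal G_j$, for large $j$, the map $u\mapsto\lambda\zeta_j-\mathcal I(u^p)$ is a contraction on the ball of radius $3N^\theta$ in $L^\infty([0,t_j]\times\mathbb R^2)$. By (4), its Lipschitz constant is $O(N^{(p-1)\theta-2})$. Bounded solutions are unique by Gronwall's inequality, so the fixed point is $u_{j,\lambda}$.

Define $u^{(0)}=\lambda\zeta_j$ and $u^{(n+1)}=\lambda\zeta_j-\mathcal I((u^{(n)})^p)$. On $\mathcal G_j$,
$$\|u_{j,\lambda}^p-(u^{(n)})^p\|_{L^\infty([0,t_j]\times\mathbb R^2)}\lesssim_nN^{p\theta-n(2-(p-1)\theta)}.\tag{23}$$
Fix $n$, independent of $j$, for which this exponent is negative. Put
$$Q_j(\lambda)=\int_0^{t_j}\langle(u^{(n)})^p,\chi\rangle\,dt.$$
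This is a polynomial of degree at most $d=p^{n+1}$ in the variables $\lambda X_\alpha$. Its coefficient of $\lambda^p$ is $Z_j$.

Fix distinct $\lambda_0,\dots,\lambda_d\in[1,2]$. By Lagrange interpolation, $Z_j$ is a linear combination of $Q_j(\lambda_0),\dots,Q_j(\lambda_d)$ with coefficients independent of $j$. By Lemma 6, there is one value $\lambda=\lambda_i$ for which $\|Q_j(\lambda)\|_{L^2(\Omega)}\to\infty$ along a subsequence. We fix this $\lambda$.

Along that subsequence, Carbery–Wright gives $|Q_j(\lambda)|\to\infty$ in probability. By (23) and $\mathbb P(\mathcal G_j)\to1$,
$$\Big|\int_0^{t_j}\langle u_{j,\lambda}^p,\chi\rangle\,dt\Big|\to\infty$$
in probability, and hence almost surely along a further deterministic subsequence.

By (22), the left side is at most $C_r\|\vec u_{j,\lambda}\|_{C([0,t_j];\mathcal H^r)}$ for every $r\in\mathbb R$. Since $t_j\to0$, this proves (a) for the data $\lambda\varphi$. ∎
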